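\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Ct}{C${}^{2}$}
\newcommand{\MSOLG}{MSOL${}_G$}
\newcommand{\Add}{\mathit{Add}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Recurrences on bi-iterative families: a short proof]
{A Short Proof of the Recurrence Theorem for Graph Polynomials
on Bi-iterative Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotek and Makowsky showed that graph polynomials definable in Monadic
Second Order Logic satisfy linear recurrences with C-finite coefficients
along bi-iterative families of graphs. We give a short proof which quotes
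only Hilbert's basis theorem and the Cayley--Hamilton theorem. The
recurrences it produces have leading coefficient $1$, hold from the first
index on, and are valid over any commutative ring. Their order does not
depend on the lengths of the operations which generate the family.
\end{abstract}

\maketitle

\section{Introduction}

When a family of graphs is built by repeating a fixed step, its graph
polynomials tend to be C-finite, that is, to obey linear recurrences with
constant coefficients. For the Tutte polynomial this line of work goes back
to N.~L.~Biggs, R.~M.~Damerell and D.~A.~Sands \cite{BDS}, and a general
theorem was found by M.~Noy and A.~Rib\'o \cite{NR}. E.~Fischer and
J.~A.~Makowsky \cite{FM} treated the polynomials definable in Monadic Second
Order Logic (MSOL). T.~Kotek and J.~A.~Makowsky \cite{KM} then considered
\emph{bi-iterative} families, in which the $n$-th step itself contains $n$
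repetitions of a fixed operation. They called a sequence \emph{\Ct-finite}
if it obeys a linear recurrence whose coefficients are C-finite, the leading
one never vanishing. Their main result is:

\begin{thm}[Informal, \cite{KM}]\label{th:informal}
The values of an MSOL-polynomial along a bi-iterative family form a
\Ct-finite sequence.
\end{thm}

The proof in \cite{KM} has a logical half and an algebraic half. The logical
half obtains a system of recurrences by quoting a Feferman--Vaught-type
splitting theorem for graph polynomials \cite[Theorem 6.4]{Mak}. The
algebraic half extracts a single recurrence from the system. It uses
Moore--Penrose pseudo-inverses, the Skolem--Mahler--Lech theorem, and a
substitution of algebraically independent numbers for the indeterminates.

The closest later work concerns the algebraic half. A.~Jim\'enez-Pastor,
P.~Nuspl and V.~Pillwein \cite{JNP1,JNP2} proved closure properties of
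\Ct-finite sequences by working in modules over a Noetherian, shift-closed
ring of C-finite sequences. Nuspl and Pillwein \cite{NP} treated recurrences
with leading coefficient $1$, and M.~Kauers, Nuspl and Pillwein \cite{KNP}
gave order bounds in terms of the eigenvalues of the coefficients. The
shortest route to Theorem~\ref{th:informal} that we can assemble from the
literature is the splitting theorem followed by this Noetherian argument.

We keep the idea of using Noetherianity, and shorten both halves of that
route.
\begin{enumerate}
\item The ascending chain is formed in a polynomial ring over $\mathbb{Z}$,
with a matrix of indeterminates in place of the $n$-th power of a transfer
matrix. No ring of sequences is constructed and no closure properties of
C-finite sequences are needed. One identity serves all systems of a given
dimension, so the order of the recurrence is uniform.
\item The splitting theorem is not used, nor are the games, Hintikka
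formulas and translation schemes of that theory. We observe that the set of
small induced subgraphs of a graph can be updated under every basic
operation. One subset construction per quantifier then gives the transfer
matrices.
\item The theorem has two cases, with and without variables for sets of
edges. We reduce the first to the second by observing that, in the families
concerned, each vertex has boundedly many earlier neighbors.
\end{enumerate}
The general techniques are known. Hilbert's theorem is applied to iterated
polynomial maps in, e.g., \cite{BDSW}. Handling quantifiers by the subset
construction goes back to J.~R.~B\"uchi \cite{Bu}; see \cite{CE} for
automata on graph expressions and \cite{CMR} for weighted counting. Coding
sets of edges by sets of vertices in sparse graphs is due to B.~Courcelle
\cite{Cou}. We prove everything that we use from these sources.

Section~\ref{se:seq} contains the algebraic half. Sections~\ref{se:fam}
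and~\ref{se:msol} define the families and the polynomials and contain the
logical half. The exact form of Theorem~\ref{th:informal} is
Theorem~\ref{th:main} in Section~\ref{se:main}. Two examples follow in
Section~\ref{se:ex}, and a question in Section~\ref{se:concl}.

\section{\Ct-finite sequences}\label{se:seq}

Throughout, $K$ is a commutative ring with $1\neq0$, and sequences are
indexed by $n\geq0$.

\begin{defn}
A sequence $a_n$ over $K$ is \emph{C-finite} if
$a_{n+s}=\sum_{i<s}c^{(i)}a_{n+i}$ for some $s$, some constants
$c^{(i)}\in K$ and all $n$. Following \cite{NP}, it is \emph{simple
\Ct-finite, with a recurrence of order $s$}, if
\[
a_{n+s}=c_n^{(s-1)}a_{n+s-1}+\cdots+c_n^{(0)}a_n\qquad(n\geq0)
\]
for some C-finite sequences $c_n^{(0)},\ldots,c_n^{(s-1)}$ over $K$.
\end{defn}

A simple \Ct-finite sequence is \Ct-finite, its leading coefficient being
the constant sequence $1$.

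We use two textbook facts. The first is Hilbert's basis theorem: if $P$ is a
polynomial ring over $\mathbb{Z}$ in finitely many indeterminates, then every
ascending chain of submodules of $P^r$ is eventually constant. The second is
the Cayley--Hamilton theorem: an endomorphism of a free $K$-module of finite
rank is annihilated by a monic polynomial over $K$.

\begin{lem}\label{lem:algebra}
For every $r\geq1$ there is an $s=s(r)$ with the following property. Let
$A,M,B$ be $r\times r$ matrices, $\lambda$ a row vector and $v_n$ column
vectors over any $K$, with
\[
v_{n+1}=AM^nB\,v_n\qquad(n\geq0).
\]
Then $a_n=\lambda v_n$ is simple \Ct-finite, with a recurrence of order $s$.
\end{lem}

\begin{proof}
First let the entries of $\lambda,A,M,B$, and of one more $r\times r$ matrix
$T$, be distinct indeterminates, and let $P$ be the polynomial ring they
generate over $\mathbb{Z}$. Define row vectors in $P^r$ by
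\[
u_0=\lambda,\qquad
u_j=\lambda\,(AM^{j-1}TB)\cdots(AMTB)(ATB)\quad(j\geq1).
\]
The submodules spanned by $u_0,\ldots,u_j$ form an ascending chain. Hence,
for some $s\geq1$ depending only on $r$,
\begin{equation}\label{eq:identity}
u_s=g_{s-1}u_{s-1}+\cdots+g_0u_0\qquad\text{with }g_i\in P.
\end{equation}
Now give $\lambda,A,M,B$ their actual values, so that each $g_i$ becomes a
polynomial $g_i(T)$ over $K$ in the entries of $T$. At $T=M^n$ we have
$u_jv_n=a_{n+j}$. Multiplying Eq.~\eqref{eq:identity} by $v_n$ thus gives
\[
a_{n+s}=g_{s-1}(M^n)\,a_{n+s-1}+\cdots+g_0(M^n)\,a_n\qquad(n\geq0).
\]

It remains to see that $g(M^n)$ is C-finite for any polynomial $g(T)$, say of
degree at most $D$. The polynomials of degree at most $D$ form a free
$K$-module of finite rank, and $\theta\colon h(T)\mapsto h(MT)$ is an
endomorphism of it. So $\theta^t=\sum_{i<t}\gamma_i\theta^i$ for some $t$ and
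some $\gamma_i\in K$. Apply both sides to $g$ and put $T=M^n$. This gives
$g(M^{n+t})=\sum_{i<t}\gamma_i\,g(M^{n+i})$.
\end{proof}

\begin{rem}
For a general system $v_{n+1}=M_nv_n$ of dimension $r$ with C-finite entries,
the arXiv version of \cite{KM} counts dimensions and arrives at order $r^2$.
That bound can fail. Take $r=2$ and $v_0=(0,1)^{tr}$, and let $M_n$ swap the
coordinates if $n\equiv0,1\pmod 6$ and be the identity otherwise. The first
coordinate of $v_n$ is non-zero exactly when $n\equiv1\pmod6$, so a
recurrence for it with non-vanishing leading coefficient has order at least
$6$. See \cite{KNP} for the influence of such periods on the order.
\end{rem}

\section{Bi-iterative graph families}\label{se:fam}

A \emph{$k$-graph} is a finite simple graph whose vertices are linearly
ordered and carry labels from $\{1,\ldots,k\}$. The vertices with label $i$
form the \emph{class} $R_i$, which may be empty.

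\begin{defn}[\cite{KM}]
The \emph{basic operations} on $k$-graphs are:
\begin{enumerate}
\item $\Add_i$, which appends a new isolated vertex with label $i$ at the end
of the order;
\item $\rho_{i\to j}$, which changes every label $i$ to $j$;
\item $\eta_{i,j}$, which inserts all missing edges between $R_i$ and $R_j$;
\item $\eta^c_{i,j}$, which acts as $\eta_{i,j}$ if $|R_i\cup R_j|\leq c$ and
as the identity otherwise;
\item $\delta_{i,j}$, which deletes all edges between $R_i$ and $R_j$.
\end{enumerate}
A \emph{bi-iterative family} is given by a $k$-graph $G_0$ and three finite
compositions $H,F,L$ of basic operations, through
\[
G_{n+1}=H\bigl(F^n(L(G_n))\bigr).
\]
It is \emph{bounded} if no operation of type (3) occurs in $H,F,L$.
\end{defn}

By a \emph{threshold} of the family we mean an integer $b\geq1$ such that
$c\leq b$ for every $\eta^c_{i,j}$ occurring in $H,F,L$. An \emph{earlier
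neighbor} of a vertex $y$ is a neighbor $x<y$.

\begin{lem}\label{lem:neighbors}
In a bounded family of $k$-graphs with threshold $b$, each vertex of each
$G_n$ has at most $d=\max(kb,|V(G_0)|)$ earlier neighbors.
\end{lem}

\begin{proof}
This is clear for the vertices of $G_0$. Let $y$ be any other vertex and $x$
an earlier neighbor of $y$. The edge $xy$ was inserted after the creation of
$y$, at a moment when the class of $x$ had at most $b$ members. No operation
splits a class, so the class containing $x$ never shrinks. Hence it also had
at most $b$ members when $y$ was created. At that moment at most $kb$
vertices lay in classes of size at most $b$.
\end{proof}

\section{Graph polynomials and MSOL}\label{se:msol}

\subsection{MSOL-polynomials}

MSOL has variables $x,y,\ldots$ for vertices, $U,U',\ldots$ for sets of
vertices and $Y,Y',\ldots$ for sets of edges. Its formulas are built from
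$x=y$, $x\leq y$, $xy\in E$, $x\in U$ and $xy\in Y$ by Boolean connectives
and quantifiers of all three sorts. The formulas with no variables for sets
of edges make up \MSOLG.

\begin{defn}
Let $\Phi(Z_1,\ldots,Z_m)$ be an MSOL formula whose free variables are set
variables of either sort, and let $w_1,\ldots,w_m\in K$ be \emph{weights}.
Then
\[
p(G)=\sum_{\bar Z\,:\ G\models\Phi(\bar Z)}w_1^{|Z_1|}\cdots w_m^{|Z_m|}
\]
is an \emph{MSOL-polynomial} over $K$. It is an \emph{\MSOLG-polynomial} if
$\Phi$ is in \MSOLG.
\end{defn}

The polynomials of \cite{KM} are the case in which $K=\mathbb{Z}[\bar X]$ and
each weight is an indeterminate or $1$.

\begin{rem}
Graphs are ordered in \cite{KM} as well, but the position of a new vertex is
left implicit there. If $p$ is a graph invariant, the position is irrelevant.
Otherwise some convention such as ours is needed. With freely chosen orders
on paths, the sentence ``the first two vertices are adjacent'' can produce a
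sequence with infinitely many ones and arbitrarily long runs of zeros, and no
such sequence is \Ct-finite.
\end{rem}

\subsection{Removing sets of edges}

\begin{lem}\label{lem:edges}
For every MSOL-polynomial $p$ and every $d\geq1$, some \MSOLG-polynomial
agrees with $p$ on all ordered graphs in which each vertex has at most $d$
earlier neighbors. Its formula depends only on $d$ and the formula of $p$.
\end{lem}

\begin{proof}
For $1\leq t\leq d$, let $N_t(x,y)$ be the first order formula saying that $x$
is the $t$-th earlier neighbor of $y$: that is, $x<y$, $xy\in E$, and exactly
$t-1$ neighbors of $y$ precede $x$. Code a set $Y$ of edges by the sets of
vertices
\[
Y^t=\{y:\ xy\in Y\text{ and }N_t(x,y)\text{ for some }x\},
\qquad t=1,\ldots,d.
\]
Each edge is identified by its later end $y$ and the rank $t$ of its other
end. So $|Y|=\sum_t|Y^t|$, and the coding is a bijection onto the $d$-tuples
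which satisfy
\begin{equation}\label{eq:code}
\bigwedge_t\forall y\,\bigl(y\in Y^t\to\exists x\,N_t(x,y)\bigr).
\end{equation}
In the formula of $p$, replace each variable $Y$ by $Y^1,\ldots,Y^d$, and each
atom $xy\in Y$ by
\[
\bigvee_t\Bigl(\bigl(N_t(x,y)\wedge y\in Y^t\bigr)\vee
\bigl(N_t(y,x)\wedge x\in Y^t\bigr)\Bigr).
\]
For bound $Y$, restrict the new block of quantifiers to the tuples satisfying
\eqref{eq:code}. For free $Y$, add \eqref{eq:code} as a conjunct and give
every $Y^t$ the weight of $Y$. The two sums then agree term by term.
\end{proof}

\subsection{A finite-state lemma}

Fix $k$ and $b\geq1$. An \emph{$m$-marked graph} $\cG=(G,U_1,\ldots,U_m)$ is a
$k$-graph with $m$ sets of vertices. The \emph{moves} on $m$-marked graphs are
the following:
\begin{itemize}
\item $\rho_{i\to j}$, $\eta_{i,j}$, $\delta_{i,j}$, and $\eta^c_{i,j}$ for
$c\leq b$, all leaving the sets unchanged;
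\item $\Add_i^J$ for $J\subseteq\{1,\ldots,m\}$, which performs $\Add_i$ and
puts the new vertex into exactly those $U_j$ with $j\in J$.
\end{itemize}
A \emph{state map} is a function $f$ from $m$-marked graphs to a finite set
such that, for each move $\mu$, the value $f(\cG)$ determines $f(\mu\cG)$.

\begin{lem}\label{lem:states}
For every \MSOLG\ formula $\Phi(U_1,\ldots,U_m)$ there is a state map $f$ such
that $f(\cG)$ determines whether $\cG\models\Phi$.
\end{lem}

\begin{proof}
Replace each vertex variable by a set variable restricted to singletons, and
move the quantifiers to the front. Then $\Phi$ consists of $q$ set quantifiers
followed by a Boolean combination of statements of the forms
\[
|U|=1\qquad\text{and}\qquad
\text{``$x\diamond y$ for some $x\in U$ and $y\in U'$\,''},
\]
where $\diamond$ is equality, $\leq$ or adjacency. (Membership is expressed
using equality.) We use induction on $q$, for all $m$ at once.

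Let $q=0$. Take $f(\cG)$ to be the set of isomorphism types of the induced
subgraphs of $\cG$ with at most $b+1$ vertices, the empty one included. Here
subgraphs keep their order, labels and marks. There are finitely many possible
values, and since $b+1\geq2$, the value decides each of the statements above.
It can be updated under every move $\mu$:
\begin{itemize}
\item The moves $\rho_{i\to j}$, $\eta_{i,j}$ and $\delta_{i,j}$ commute with
taking induced subgraphs, so we apply the move to each member of $f(\cG)$.
\item For $\eta^c_{i,j}$, the set $f(\cG)$ shows whether $R_i\cup R_j$ contains
$c+1$ vertices. So it shows whether the move acts on $\cG$ as the identity or
as $\eta_{i,j}$.
\item For $\mu=\Add_i^J$, we keep all members of $f(\cG)$ and adjoin
$\mu\mathcal{S}$ for each member $\mathcal{S}$ with at most $b$ vertices.
\end{itemize}

Now let $\Phi$ be $\exists U_{m+1}\Phi'$ or $\forall U_{m+1}\Phi'$, and let
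$f'$ be a state map for $\Phi'$. Put
\[
f(\cG)=\{f'(\cG,U):U\subseteq V(\cG)\}.
\]
This takes finitely many values and decides $\Phi$. For a move $\mu$ we have
\[
f(\mu\cG)=\bigl\{f'\bigl(\mu'(\cG,U)\bigr):
U\subseteq V(\cG),\ \mu'\text{ a lift of }\mu\bigr\},
\]
where the lifts of $\Add_i^J$ are $\Add_i^J$ and $\Add_i^{J\cup\{m+1\}}$, and
any other move is its own only lift. Since $f'(\cG,U)$ determines
$f'(\mu'(\cG,U))$, the set $f(\cG)$ determines $f(\mu\cG)$.
\end{proof}

\section{Statement and proof of Theorem \ref{th:informal}}\label{se:main}

\begin{thm}\label{th:main}
Let $p$ be an MSOL-polynomial over $K$ with formula $\Phi$, and let $G_n$ be a
bi-iterative family of $k$-graphs with threshold $b$. Suppose that
\begin{enumerate}
\item $p$ is an \MSOLG-polynomial, or
\item the family is bounded.
\end{enumerate}
Then $p(G_n)$ is simple \Ct-finite over $K$, and in particular \Ct-finite. The
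order of the recurrence can be chosen to depend only on $\Phi,k,b$ in case
(1), and only on these and $|V(G_0)|$ in case (2).
\end{thm}

\begin{proof}
Lemmas~\ref{lem:neighbors} and~\ref{lem:edges} reduce case (2) to case (1). In
case (1), let $f$ be the state map of Lemma~\ref{lem:states}, and number the
values it takes $1,\ldots,r$. The number $r$ depends only on $\Phi,k,b$. Each
move $\mu$ induces a map $t\mapsto\mu(t)$ on these values. With
$e_1,\ldots,e_r$ the standard basis of $K^r$, put
\[
v(G)=\sum_{U_1,\ldots,U_m\subseteq V(G)}
w_1^{|U_1|}\cdots w_m^{|U_m|}\;e_{f(G,\bar U)}.
\]
Then $p(G)=\lambda v(G)$, where the row vector $\lambda$ has $1$ at the values
for which $\Phi$ holds and $0$ elsewhere.

For each basic operation $\sigma$ occurring in $H,F,L$, define a matrix
$M_\sigma$ by
\[
M_{\Add_i}\,e_t=\sum_{J\subseteq\{1,\ldots,m\}}
\Bigl(\prod_{j\in J}w_j\Bigr)e_{\Add_i^J(t)},
\qquad
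M_\sigma e_t=e_{\sigma(t)}\quad\text{for all other }\sigma.
\]
A marking of $\Add_i(G)$ is a marking of $G$ together with a choice of $J$, and
the other operations keep the vertex set. Hence $v(\sigma(G))=M_\sigma v(G)$.
Multiplying these matrices, we obtain $M_H,M_F,M_L$ with
\[
v(G_{n+1})=M_HM_F^{\,n}M_L\,v(G_n),
\]
and Lemma~\ref{lem:algebra} gives a recurrence of order $s(r)$ for $p(G_n)$.
\end{proof}

The main theorem of \cite{KM} follows by taking $K=\mathbb{Z}[\bar X]$. The
recurrence then holds over every field which contains this ring.

\section{Examples}\label{se:ex}

\subsection{The independence polynomial on a layered family}

Let $G_0$ be empty, $L$ the identity and $F=\Add_3$. Let $H$ apply $\Add_3$,
$\eta_{2,3}$, $\rho_{2\to1}$, $\rho_{3\to2}$ in this order. Then $G_n$ consists
of independent layers of sizes $1,\ldots,n$, with consecutive layers completely
joined. Up to indexing this is the unbounded family $G^3_n$ of \cite{KM}. An
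independent set either misses the last layer, or meets it and misses the one
before. So the independence polynomial satisfies
\[
I(G_{n+2})=I(G_{n+1})+\bigl((1+X)^{n+2}-1\bigr)I(G_n).
\]
As Theorem~\ref{th:main} predicts, the leading coefficient is $1$ and the
others are C-finite over $\mathbb{Z}[X]$.

\subsection{Quadratic sub-sequences}

Lemma~\ref{lem:algebra} also gives the theorem of \cite{KM} on sparse
sub-sequences, for which see also \cite{JNP2,KNP}. Write a C-finite sequence
as $a_n=\lambda N^nv$, with $N$ a companion matrix. Let
$\zeta(n)=c\binom n2+dn+e$ with integers $c\geq1$, $d$ and $e$, and choose
$n_0\geq0$ with $\zeta(n_0)\geq0$ and $cn_0+d\geq0$. Since
$\zeta(n+1)-\zeta(n)=cn+d$, the vectors $v_n=N^{\zeta(n_0+n)}v$ satisfy
\[
v_{n+1}=N^{cn_0+d}\,(N^c)^n\,v_n.
\]
Hence $a_{\zeta(n_0+n)}$ is simple \Ct-finite.

\section{Conclusion and further research}\label{se:concl}

The recurrences of Theorem~\ref{th:main} all come from the identities
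\eqref{eq:identity}, one for each dimension $r$. Graphs and logic serve only to
supply the matrices which are substituted into them. The chain argument gives
no explicit value for the order, which suggests the following question.

\begin{problem}
How fast does the least $s$ for which Eq.~\eqref{eq:identity} has a solution
grow with $r$?
\end{problem}

\end{document}
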